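\documentclass[prd,nofootinbib,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Eq}[1]{Eq.~(\ref{#1})}
\newcommand{\Sec}[1]{Sec.~\ref{#1}}
\newcommand{\Eg}{E_{\rm gap}}

\begin{document}

\title{The limiting efficiency of a solar cell with a self-oscillating piston}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The solar cell has been modeled as a heat engine with a self-oscillating piston and a limiting efficiency of 31\%. We show that this limit binds a piston that is slow compared to the lifetime of the photons in the cell, but not a fast one. A fast piston can act as a flywheel, collecting the excess energy of blue photons and spending it on the absorption of red ones. Within a golden-rule description of the radiative limit, we find the exact limiting efficiency of a cell with one homogeneous absorber, one temperature, one voltage, and one harmonic piston. It equals that of an infinite tandem: 68\% in unconcentrated sunlight and 86.8\% at full concentration. If several absorbers sharing that voltage and that piston are linked by optical circulators, it rises to the Landsberg limit. Both limits are approached on stable limit cycles that start by themselves and deliver their power as direct current. We also solve a simple cell whose efficiency exceeds 39\%.
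\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

A solar cell with a single junction wastes most of the sunlight that reaches it. Photons below the band gap are not absorbed, and photons above it lose their excess energy to the lattice. Together with the luminescence required by detailed balance, these losses limit the efficiency to about 31\% \cite{SQ}. The usual remedy is a stack of junctions, each with its own gap and its own voltage. An infinite stack reaches the ``multicolor'' limit \cite{DeVos}. If optical circulators are allowed, it reaches the Landsberg limit, which is set by the free energy of the light itself \cite{Landsberg,Ries,PZF}.

Alicki, Gelbwaser-Klimovsky, and Jenkins \cite{AGJ}, building on the quantum model of \cite{AGS}, proposed to describe the cell as a cyclic engine in which a collective oscillation of the junction serves as the piston. They found a condition for that piston to self-oscillate, and they bounded the efficiency by the product of an ultimate efficiency and a Carnot factor, which again gives 31\%. Their feedback coefficients were phenomenological, and they left open both the steady amplitude and the current-voltage characteristic. The later treatment in \cite{AGJH} keeps the linear analysis and the same limit. In these works the piston explains how a cell attains its familiar efficiency. One may also ask how much a cell with a piston could achieve.

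Several ways around the 31\% limit are known. Hot-carrier cells need a second temperature \cite{RossNozik}, and intermediate-band cells and up-converters need additional quasi-Fermi levels \cite{LuqueMarti,Trupke}. Carrier multiplication needs neither, but it stays far below the multicolor limit in unconcentrated light \cite{Werner,Green}. Non-reciprocal optics can bring a single junction to the Landsberg limit with the help of hot intermediate emitters \cite{GZ}, but does not by itself break the bound of \cite{SQ} \cite{ParkFan}. It is also known that periodic modulation splits a transition into sidebands \cite{TienGordon}, which can be filtered to run a heat machine \cite{Minimal} or used to pump thermal radiation \cite{Buddhiraju,Mann}. In those works the modulation is imposed from outside.

Here we let sunlight sustain the modulation. We keep the harmonic piston of \cite{AGJ} and its linear coupling to the carriers, but we let it oscillate many times during the life of a photon in the cell. We then prove that the limiting efficiency of a single homogeneous absorber is exactly the multicolor limit, and that with circulators it becomes the Landsberg limit. The upper bounds follow by familiar arguments. What is new, as far as we know, is that an autonomous, isothermal cell with a single voltage can approach them. These are limits of principle, and we explain in \Sec{sec:discussion} how far they lie from existing materials.

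\section{Slow vs.\ fast pistons}
\label{sec:slow}

We first fix the description of sunlight and recall the standard limits. We then show why a piston must be fast in order to be of any help.

\subsection{Radiative limits}
\label{ssec:limits}

Let $T$ be the ambient temperature and $b(z) = (e^{z/k_BT}-1)^{-1}$. Let $b_\odot$ be the same function at the solar temperature $T_\odot > T$. The incident photons of energy $E$ have occupation number
\be
n(E) = \lambda\, b_\odot(E) + (1-\lambda)\, b(E) ~,
\label{eq:n}
\ee
with $\lambda \simeq 2\times10^{-5}$ for unconcentrated light and $\lambda = 1$ at full concentration. The function $n$ is strictly decreasing, while $n/b$ exceeds 1 and increases strictly to infinity. The photon flux per unit area and energy is $g\,n$, where $g(E) = E^2/4\pi^2\hbar^3c^2$. Efficiencies refer to the solar power $P_{\rm in} = \lambda\int dE\, g E\, b_\odot$.

An absorber with chemical potential $u$ is in equilibrium with light of occupation $b(E-u)$ \cite{Wuerfel}. Conversely, light of occupation $\nu$ has chemical potential
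\be
u(E,\nu) = E - k_BT\ln(1+1/\nu) ~.
\label{eq:u}
\ee
The Shockley-Queisser, multicolor, and Landsberg powers are
\begin{align}
P_{\rm SQ} &= \sup_{u>0}\; u\int_u^\infty dE\, g\,\bigl[n(E)-b(E-u)\bigr]_+ ~, \label{eq:PSQ}\\
P_{\rm mc} &= \int_0^\infty dE\, g\,\max_{u<E}\, u\,\bigl[n(E)-b(E-u)\bigr] ~, \label{eq:Pmc}\\
P_{\rm L} &= \int_0^\infty dE\, g\int_{b(E)}^{n(E)} d\nu\; u(E,\nu) ~, \label{eq:PL}
\end{align}
where $[\,\cdot\,]_+$ denotes the positive part. For $T = 300$~K and $T_\odot = 6{,}000$~K, they correspond to efficiencies of about 31\%, 68\%, and 74\% in unconcentrated light. At full concentration the last two are 86.8\% and 93.3\%. \cite{Green}

\subsection{Need for a fast piston}
\label{ssec:need}

In \cite{AGJ} the rates of generation and recombination follow the instantaneous position $x$ of the piston. Suppose that such rates obey detailed balance. Let $N$ be the number of electron-hole pairs per unit area, $\mathcal F(N,x)$ their free energy, and $\mu = \partial\mathcal F/\partial N$. Then
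\be
\dot N = \int dE\, g\,\mathcal A(E,t)\,\bigl[n(E)-b(E-\mu)\bigr] - \frac Ie ~, \qquad
M\bigl(\ddot x+\gamma\dot x+\Omega^2x\bigr) = -\frac{\partial \mathcal F}{\partial x} ~.
\label{eq:slow}
\ee
Here $I$ is the output current density, and $0\le\mathcal A\le1$ is an arbitrary absorptance that vanishes for $E\le\mu$. Passive contacts at voltage $V$ satisfy $(\mu-eV)I\ge0$.

By \Eq{eq:PSQ}, $\mu$ times the integral in \Eq{eq:slow} never exceeds $P_{\rm SQ}$. (For $\mu\le0$ the product is not positive.) Therefore
\be
VI \le P_{\rm SQ} - M\gamma\dot x^2 - \frac{d}{dt}\Bigl(\mathcal F+\tfrac12M\dot x^2+\tfrac12M\Omega^2x^2\Bigr) ~.
\ee
Along any bounded motion the average output is at most $P_{\rm SQ}$, whatever the amplitude or waveform. This extends the static bound of \cite{AraujoMarti} and confirms the limit of \cite{AGJ} for such pistons. The obstacle is that all colors see the same $\mu$ at each instant. A photon that remains in the cell for many periods is not described by \Eq{eq:slow}, because it can exchange energy with the piston.

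\section{Sideband model}
\label{sec:model}

\subsection{Piston and working substance}
\label{ssec:assumptions}

As in \cite{AGS}, we couple the piston to the carriers by a term $\kappa xN$ in the Hamiltonian, which shifts the gap rigidly by $\kappa x$. We measure $x$ from its mean position and write
\be
x = X\cos\Omega t ~, \qquad \delta = \hbar\Omega ~, \qquad \beta = \kappa X/\delta ~.
\ee
The piston's energy per unit area is $U = U_0\beta^2$, with $U_0 = M\Omega^2\delta^2/2\kappa^2$. The model is defined by the following idealizations.
\begin{enumerate}
\item The carriers thermalize at temperature $T$, with a single splitting $\mu$ of the quasi-Fermi levels. They recombine only radiatively.
\item They pass to the terminals without resistance and without exchanging quanta with the piston, so that $\mu = eV$. An energy filter narrower than $\delta$, coupled to the band edge, would be such a contact.
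\item Light is trapped and mixed within the absorber, as in \cite{Tiedje}, so that it has a single occupation $\nu(E)$. Its rates of absorption and escape are much smaller than $\Omega$ and obey the golden rule. A uniform modulation does not phase-match modes of different energy, and we neglect coherences between them.
\item The piston is macroscopic, so that we may neglect its fluctuations. Its energy changes slowly compared to the photon populations.
\end{enumerate}

\subsection{Kinetic equations}
\label{ssec:kinetic}

Since $N$ is conserved by intraband collisions, the modulation can be removed by a unitary transformation. This multiplies the operator that destroys a pair by
\be
e^{-i\beta\sin\Omega t} = \sum_m J_m(\beta)\, e^{-im\Omega t} ~,
\ee
where the $J_m$ are Bessel functions. A pair of energy $\varepsilon$ therefore couples to photons of energy $\varepsilon+m\delta$ with weight $J_m^2$. \cite{TienGordon,Floquet}

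Let $a(\varepsilon)\ge0$ be the net absorption spectrum with the piston at rest, at the operating voltage. It vanishes below a gap $\Eg>\mu$. Let $\ell(E)\ge0$ measure the time for which the optics keep a photon of energy $E$ in contact with the absorber. Passive, reciprocal elements can adjust $\ell$ separately for each $E$, and $\ell=0$ describes a mirror. We take $a$ and $\ell$ to be bounded and of compact support.

Two kinds of process occur. In the first, a photon is absorbed, a pair is created, and the piston gains $m\delta$. In the second, the piston spends $m\delta$ to create a pair \emph{and} a photon. We must keep this counter-rotating process, because it occurs spontaneously and sunlight is very dilute. In units of the escape rate, the two processes have optical depths
\be
\tau_m = \ell(E)\,J_m^2\,a(E-m\delta) ~, \qquad \tau_m' = \ell(E)\,J_m^2\,a(m\delta-E) ~.
\label{eq:tau}
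\ee
For thermalized carriers, the ratio of the rates for destroying and creating a pair of energy $\varepsilon$ is $b/(1+b)$, with $b = b(\varepsilon-\mu)$. The net rates of pair creation are thus $\tau_m[(1+b)\nu-b(1+\nu)]$ and $\tau'_m[(1+b)(1+\nu)-b\nu]$, that is,
\be
j_m = \tau_m\,(\nu-b_m) ~, \qquad j_m' = \tau_m'\,(1+\nu+b_m') ~,
\label{eq:j}
\ee
with $b_m = b(E-m\delta-\mu)$ and $b'_m = b(m\delta-E-\mu)$. The photon balance $n-\nu = \sum_m(j_m-j'_m)$ gives
\be
\nu = \frac{n+\sum_m\tau_mb_m+\sum_m\tau'_m(1+b'_m)}{1+\sum_m(\tau_m-\tau'_m)} ~.
\label{eq:nu}
\ee
We consider only states in which the denominator is positive, since otherwise the light is parametrically unstable. The output current and the power delivered to the piston are
\be
\frac Ie = \int dE\, g\sum_m(j_m+j'_m) ~, \qquad G(\beta) = \int dE\, g\sum_m m\delta\,(j_m-j'_m) ~.
\label{eq:IG}
\ee
At fixed voltage, the piston obeys
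\be
\dot U = G(\beta)-\gamma U ~.
\label{eq:U}
\ee
Amplitude equations of this type are familiar in optomechanics \cite{Marquardt}. A stable root of $G = \gamma U_0\beta^2$ with $\beta>0$ is a limit cycle of $x$. We attach no load to the piston, so the only useful output is $VI$.

We shall also allow $R$ compartments, each with its own $a_r$ and $\ell_r$, which share the same piston and the same two terminals. A circulator sends the light leaving compartment $r-1$ into compartment $r$, and returns the light leaving the last one to the sky. Equation (\ref{eq:nu}) then gives $\nu_r$, with $n$ replaced by $\nu_{r-1}$ and $\nu_0=n$, and \Eq{eq:IG} is summed over $r$. The case $R=1$ is a single homogeneous absorber with reciprocal optics.

\subsection{Feedback mechanism}
\label{ssec:feedback}

Take $R=1$ and $\delta<\Eg$. For small amplitudes $J_{\pm1}^2\simeq\beta^2/4$, so that $G = f\beta^2+O(\beta^4)$ with
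\be
f = \frac\delta4\int dE\, g\,\ell\,\Bigl[a(E-\delta)\,(\bar\nu-b_1)-a(E+\delta)\,(\bar\nu-b_{-1})\Bigr] ~,
\ee
where $\bar\nu$ is the value of \Eq{eq:nu} at $\beta=0$. The piston starts by itself when $f>\gamma U_0$. This is the counterpart of the criterion in \cite{AGJ}, with the feedback now expressed through measurable spectra.

We call a sideband \emph{blue} if $m>0$ and \emph{red} if $m<0$. Absorption in a blue sideband drives the piston, and absorption in a red one brakes it. If the blue sidebands open at a smaller amplitude than the red ones, the oscillation grows until the two balance. The piston then works as a flywheel, passing energy from photons that have too much to photons that have too little.

\subsection{A cell with four sidebands}
\label{ssec:example}

Take $\lambda=2\times10^{-5}$, $T_\odot=20\,T=6{,}000$~K, and $\delta=k_BT_\odot\simeq0.52$~eV. Let $a=1$ for $3\delta\le\varepsilon<4\delta$ and $a=0$ otherwise, so that $\Eg\simeq1.55$~eV. Let $\ell=400$ for $2\delta\le E<3\delta$, $\ell=4\times10^7$ for $3\delta\le E<6\delta$, and $\ell=0$ otherwise. A photon with $3+m\le E/\delta<4+m$ can then be absorbed only in sideband $m$, for $m=-1,0,1,2$.

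Leaving aside the counter-rotating terms for the moment, \Eq{eq:IG} becomes
\be
\frac Ie=\sum_mA_m\Phi_m ~, \qquad \frac G\delta=\sum_m mA_m\Phi_m ~, \qquad A_m=\frac{\tau_m}{1+\tau_m} ~,
\ee
where $\Phi_m(V)=\int dE\,g\,(n-b_m)$ over the range of sideband $m$. On a limit cycle $G=\gamma U$, which gives the current-voltage characteristic
\be
\frac{I(V)}e=A_0\Phi_0(V)+2A_1\Phi_1(V)+3A_2\Phi_2(V)-\frac{\gamma U}\delta ~.
\label{eq:IV}
\ee
A photon in sideband $m\ge0$ thus yields one pair directly and pays for $m$ more.

We measure fluxes in units of $\lambda g(\delta)\delta$, in which $P_{\rm in}/\delta=\pi^4/15<6.494$, and we set $eV=2.2\,\delta$. The absorbed sunlight follows from
\be
\int_y^\infty\frac{z^2\,dz}{e^z-1}=\sum_{k\ge1}e^{-ky}\Bigl(\frac{y^2}k+\frac{2y}{k^2}+\frac2{k^3}\Bigr) ~.
\ee
To the accuracy shown, the luminescence is $(e^{-16}/\lambda)(y^2/20+y/200+1/4000)$, with $y=3+m$. This gives
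\begin{center}
\begin{tabular}{lcccc}
\hline
$m$ & $-1$ & $0$ & $1$ & $2$\\
\hline
sunlight & 0.5556 & 0.3827 & 0.2297 & 0.1259\\
luminescence & 0.0012 & 0.0026 & 0.0046 & 0.0072\\
$\Phi_m$ & 0.5544 & 0.3801 & 0.2251 & 0.1188\\
\hline
\end{tabular}
\end{center}

Let $s=100J_1(\beta)^2$, which rises from 0 to $2.2$ as $\beta$ rises to $0.3$. In this range the Bessel series give $s\ge24\beta^2$ and $J_2\ge J_1^2/2$. Hence
\be
\tau_{-1}=4s ~, \qquad \tau_0>10^7 ~, \qquad \tau_1=4\times10^5s ~, \qquad \tau_2\ge10^3s^2 ~.
\ee
The counter-rotating processes have $m\ge6$ and optical depths below $5\times10^{-12}(\beta/0.3)^{12}$. They change $I/e$ and $G/\delta$ by less than $10^{-4}s$. Suppose that $\gamma U_0\le0.015\,P_{\rm in}$, so that $\gamma U/\delta\le0.1\beta^2\le s/240$.

We now compare the gain $A_1\Phi_1+2A_2\Phi_2$ with the drain $A_{-1}\Phi_{-1}$. For $s\le0.08$, the gain exceeds $2.8\,s$ and the drain is less than $2.3\,s$. For $0.08\le s\le0.5$, the gain exceeds $0.42$ and the drain is less than $0.38$. At $\beta=0.3$, the gain is less than $0.47$ and the drain exceeds $0.49$. For $0.5\le s\le2.2$, the derivative of the drain with respect to $s$ exceeds $0.02$, while that of the gain is less than $0.005$.

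A small oscillation therefore grows until it reaches a stable limit cycle with $s>0.5$. There $A_0$, $A_1$, and $A_2$ all exceed $0.996$, and \Eq{eq:IV} gives $I/e>1.17$. The efficiency is
\be
\eta=\frac{VI}{P_{\rm in}}>\frac{2.2\times1.17}{6.494}>39\% ~.
\ee
This exceeds the bound of \cite{AGJ}, whose derivation allows a photon to contribute at most $\Eg$, and nothing if it lies below the gap.

\section{Thermodynamic efficiency}
\label{sec:efficiency}

Let $\mathcal P_R$ be the supremum of the long-time average of $VI$, over all cells of \Sec{ssec:kinetic} with $R$ compartments. Our main result is that, for every $0<\lambda\le1$,
\be
\boxed{\;\mathcal P_1=P_{\rm mc} ~, \qquad P_{\rm L}-\frac{P_{\rm in}}{R+1}\le\mathcal P_R\le P_{\rm L} ~.\;}
\label{eq:main}
\ee
Moreover, the lower bounds are approached by cells that are \emph{self-starting}. By this we mean that, for every sufficiently small $\gamma>0$, any sufficiently small nonzero oscillation grows to an exponentially stable limit cycle with the stated power. The rest of this section is the proof.

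\subsection{Upper bounds}
\label{ssec:upper}

Fix $E$ and a compartment $r$, and let $u=u(E,\nu_r)$, so that $\nu_r=b(E-u)$. By \Eq{eq:j}, $j_m$ has the sign of $u-(\mu+m\delta)$, so that $(\mu+m\delta)j_m\le uj_m$. A counter-rotating process has $j'_m\ge0$ and $m\delta-E>\mu$. Since $u<E$, this implies $(\mu-m\delta)j'_m\le-uj'_m$. Adding these inequalities and using the photon balance, we obtain
\be
VI+G\le\int dE\,g\sum_r u(E,\nu_r)\,(\nu_{r-1}-\nu_r) ~.
\ee
For $R=1$, the right-hand side is at most $P_{\rm mc}$. For any $R$, the $r$-th term is at most $\int_{\nu_r}^{\nu_{r-1}}d\nu\,u(E,\nu)$, because $u$ increases with $\nu$. The sum of these integrals is largest for $\nu_R=b(E)$, where $u$ changes sign, and this gives $P_{\rm L}$. By \Eq{eq:U}, the long-time average of $G$ cannot be negative. This proves the upper bounds in \Eq{eq:main}.

\subsection{Spectral profiles}
\label{ssec:profiles}

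To approach these bounds, each color must be absorbed at its own chemical potential. Define $\Delta_0(E)$ by $b(\Delta_0)=n(E)$. A \emph{profile} is a list of continuous functions with
\be
\Delta_0(E)<\Delta_1(E)<\dots<\Delta_R(E)<E ~,
\ee
such that each $\Delta_r$ is strictly increasing, and each $u_r=E-\Delta_r$ is strictly increasing and unbounded. Its spectral fluxes, total flux, and power are
\be
q_r=g\,\bigl[b(\Delta_{r-1})-b(\Delta_r)\bigr]>0 ~, \qquad Q=\sum_r\int dE\,q_r ~, \qquad P=\sum_r\int dE\,q_ru_r ~.
\ee
Both integrals converge, since $\sum_rq_r\le gn$. We first show that profiles give the two lower bounds in \Eq{eq:main}.

The derivative of $u[n-b(E-u)]$ with respect to $u$ is $n-F$, where
\be
F(E,u)=b(E-u)-u\,b'(E-u) ~.
\ee
As $u$ goes from 0 to $E$, $F$ increases from $b(E)$ to infinity. The maximum in \Eq{eq:Pmc} is therefore at the unique root $u_*(E)$ of $F=n$, which is continuous in $E$.

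Since $\ln b$ is convex and $-b'=b(1+b)/k_BT$, the ratio $F(E,u)/b(E)$ decreases with $E$ at fixed $u>0$. But $n/b$ increases strictly to infinity, so $u_*$ is strictly increasing and unbounded. In terms of $\Delta=E-u$, the function $F=b(\Delta)-(E-\Delta)b'(\Delta)$ increases with $E$ and decreases with $\Delta$. Since $n$ decreases, $E-u_*$ is strictly increasing too. Finally, $b(E-u_*)<n$. Hence $\Delta_1=E-u_*$ is a profile, with $R=1$ and $P=P_{\rm mc}$.

The same argument with $b(E-u)$ in place of $F$ shows that $u_0=E-\Delta_0$ is strictly increasing and unbounded. Since $\Delta_0$ also increases, $u_r=[1-r/(R+1)]\,u_0$ defines a profile for any $R$. Its power is a lower Riemann sum for the inner integral in \Eq{eq:PL}, with steps $u_0/(R+1)$ in $u$. Therefore
\be
P_{\rm L}-P\le\int dE\,g\,\frac{u_0\,(n-b)}{R+1}\le\frac{P_{\rm in}}{R+1} ~.
\ee

It remains to show that \emph{the power $P$ of any profile can be approached by self-starting cells}. We operate these cells at
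\be
\mu=eV=P/Q ~.
\ee
The energy that a photon should give to the piston is then $v_r=u_r-\mu$, and the flywheel is balanced:
\be
\sum_r\int dE\,q_rv_r=0 ~.
\label{eq:balance}
\ee
Because $0<u_r<E$ and $u_r$ is unbounded, each $v_r$ changes sign at exactly one energy $E_r$.

\subsection{Selection of sidebands}
\label{ssec:selection}

A photon can generally be absorbed in many sidebands. If two of them compete, light emitted in one is reabsorbed in the other and the piston's energy is dissipated. We now show that a single spectrum $a$ can select one sideband for each color.

Write $\beta=e^\xi/2$ and $p_m=16^{-|m|}/(|m|!)^2$. For $\beta\le1$ the Bessel series alternates with decreasing terms, which gives
\be
\tfrac12\,p_m\,e^{2|m|\xi}\le J_m(\beta)^2\le p_m\,e^{2|m|\xi} ~.
\label{eq:Bessel}
\ee
The weights $p_m$ are log-concave. Their second difference is $-2\ln(1+1/|m|)$ for $m\ne0$ and $-2\ln16$ for $m=0$, so that
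\be
\ln p_{m+1}-2\ln p_m+\ln p_{m-1}\le-\frac2{|m|+1} ~.
\label{eq:concave}
\ee

Fix disjoint closed intervals $W_1<\dots<W_K$ of positive photon energies, which we call windows, and pair energies $0<\varepsilon_1<\dots<\varepsilon_K$. For small $\delta$, let $i_k=\lceil\varepsilon_k/\delta\rceil$. Let $a$ take a constant value $a_k>0$ on each band $[i_k\delta,(i_k+1)\delta)$ and vanish elsewhere. A photon with $\lfloor E/\delta\rfloor=l$ couples to band $k$ through the single sideband $l-i_k$, with weight $w_k(l)=a_k\,p_{l-i_k}$. It also couples to that band through a single counter-rotating process, of order $i_k+\lceil E/\delta\rceil$. For $E$ between the first and last windows, all these orders are bounded in modulus by $C/\delta$, with $C$ independent of $\delta$.

Let $\rho_k(l)=\ln[w_{k+1}(l)/w_k(l)]$. The increment $\rho_k(l+1)-\rho_k(l)$ is minus a sum of $i_{k+1}-i_k$ second differences of $\ln p_m$. By \Eq{eq:concave},
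\be
\rho_k(l+1)-\rho_k(l)\ge\frac{2\,(i_{k+1}-i_k)}{1+C/\delta} ~,
\ee
which is bounded below by a positive constant as $\delta\to0$. Choose $a_{k+1}/a_k$ so that $\rho_k$ vanishes at the value of $l$ midway between $W_k$ and $W_{k+1}$. Then, for some constant $c_1>0$, we have $\rho_k\le-c_1/\delta$ on $W_1,\dots,W_k$ and $\rho_k\ge c_1/\delta$ on the remaining windows. On $W_k$, the weight $w_k$ therefore exceeds every other $w_{k'}$ by a factor of at least $e^{c_1/\delta}$. (This is a single-crossing argument of the kind familiar from the economic theory of screening.)

The order of the counter-rotating process for any band $k'$ exceeds $|l-i_{k'}|$ by at least $2\min(l,i_{k'})$, which is of order $1/\delta$. Since $p_{m+1}\le p_m/16$ for $m\ge0$, its weight is exponentially smaller than $w_{k'}$.

We conclude that there is an $\alpha>0$ such that, for small $\delta$ and $E\in W_k$,
\be
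\sum_{m\ne m(E)}p_m\,a(E-m\delta)+\sum_mp_m\,a(m\delta-E)\le e^{-\alpha/\delta}\,p_{m(E)}\,a_k ~,
\label{eq:selection}
\ee
where $m(E)=\lfloor E/\delta\rfloor-i_k$ is the \emph{selected} sideband.

\subsection{Design of the cell}
\label{ssec:design}

Fix a profile and a tolerance $\chi>0$. Choose $E_+$, larger than all the $E_r$, so that the positive tail $\sum_r\int_{E_+}^\infty dE\,q_rv_r$ is less than $\chi$. By \Eq{eq:balance}, we can find a finite union $S$ of closed intervals in $(0,E_+)$, avoiding all the $E_r$, such that
\be
\sum_r\int_SdE\,q_rv_r<0 ~, \qquad \sum_r\int_{E\notin S}dE\,q_r|v_r|<2\chi ~.
\label{eq:S}
\ee
The first inequality will let the red sidebands stop the growth of the oscillation. Both inequalities survive, with a fixed margin, if we cut $S$ into arbitrarily short windows separated by sufficiently small gaps.

In compartment $r$, we assign to each window the pair energy $\mu+\Delta_r$, evaluated at the window's midpoint. In compartment 1 we add a short window centered on $E_1$ and disjoint from $S$, whose pair energy is $\mu+\Delta_1(E_1)=E_1$. Since $\Delta_r$ is strictly increasing, \Sec{ssec:selection} supplies a spectrum $a_r$ and selected sidebands $m_r(E)$. In the extra window we use only the interval of width $\delta$ on which $m_1(E)=1$, and we call it the \emph{starter}.

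Define
\be
\hat v_r=m_r\delta ~, \qquad \hat b_r=b(E-\hat v_r-\mu) ~, \qquad \hat b_0=n ~, \qquad \hat q_r=g\,(\hat b_{r-1}-\hat b_r) ~.
\ee
As the windows shrink and $\delta\to0$, $\hat v_r$ and $\hat q_r$ tend uniformly on $S$ to $v_r$ and $q_r$. We fix the windows short enough that the following hold on $S$ for all small $\delta$. The $\hat q_r$ are bounded below by a positive constant. Each $\hat v_r$ has the sign of $v_r$, and $|\hat v_r|\ge v_{\rm min}>0$. Finally,
\be
\sum_r\int_SdE\,\hat q_r\hat v_r\le-c_2<0 ~, \qquad \sum_r\int_SdE\,\bigl(\mu\,|\hat q_r-q_r|+|\hat q_r\hat v_r-q_rv_r|\bigr)<\chi ~.
\label{eq:hats}
\ee
From here on, constants and error terms may depend on the profile and the windows, but not on $\delta$, $E$, or $\beta$. The symbol $o(1)$ refers to $\delta\to0$.

The optics determine the order in which the sidebands open. Take $\alpha$ and $C$ valid for all compartments, and set
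\be
\theta=\min\Bigl(\frac\alpha{12C},\frac12\Bigr) ~, \qquad d=\frac{2\theta}{R+1} ~.
\ee
Assign the threshold $\xi_r(E)=-2\theta$ to each blue selected sideband, including the starter. Assign the threshold $\xi_r(E)=-\theta+rd$ to each red one. Choose $\ell_r(E)$ so that $\ell_r\,p_m\,a_k=e^{-2|m|\xi_r}$ for the selected sideband, and set $\ell_r=0$ at all unused energies. By \Eq{eq:Bessel}, the selected sideband then has an optical depth $\tau$ with
\be
\tfrac12\,e^{2|m_r|(\xi-\xi_r)}\le\tau\le e^{2|m_r|(\xi-\xi_r)} ~.
\label{eq:open}
\ee
On $S$ we have $|m_r|\ge v_{\rm min}/\delta$. The absorptance $A_r=\tau/(1+\tau)$ therefore switches sharply from 0 to 1 as $\xi$ passes $\xi_r$.

We need only amplitudes with $\xi\le\theta$, for which $\beta<1$. By Eqs.~(\ref{eq:Bessel}) and (\ref{eq:selection}), all the unselected processes together have an optical depth of at most
\be
e^{4C\theta/\delta}\,e^{-\alpha/\delta}\,e^{2C\theta/\delta}\le\zeta\equiv e^{-\alpha/2\delta} ~.
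\ee
Those with $m\ne0$ have a total depth of at most $\zeta e^{2(\xi-\theta)}\le4\zeta\beta^2$.

\subsection{Limit cycle}
\label{ssec:cycle}

For small $\delta$, the denominator of \Eq{eq:nu} is at least $\frac12+\sum_m\tau_m$. The light is therefore stable, and the $\nu_r$ are uniformly bounded. The unselected processes contribute $O(\zeta)$ to the photon balance. Solving that balance for $\nu_r$ and for the selected rate $\hat\jmath_r$, we find
\be
\nu_r=(1-A_r)\,\nu_{r-1}+A_r\hat b_r+O(\zeta) ~, \qquad \hat\jmath_r=A_r\bigl[\nu_{r-1}-\hat b_r+O(\zeta)\bigr] ~.
\label{eq:selected}
\ee
By induction, $\nu_r\ge\hat b_r-O(\zeta)$. The last bracket is therefore bounded above and below by positive constants. This holds in the starter too, because $n(E_1)>b(\Delta_1(E_1))$. Equation (\ref{eq:IG}) becomes
\be
\frac Ie=\sum_r\int dE\,g\,\hat\jmath_r+O(\zeta) ~, \qquad G=\sum_r\int dE\,g\,\hat v_r\,\hat\jmath_r+O(\zeta\beta^2) ~.
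\ee

Consider first small amplitudes, $\xi\le-\theta$. Every blue selected sideband contributes positively to $G$. In the starter, \Eq{eq:open} gives $\tau\ge2\beta^2$, so that $A_1\ge\beta^2/2$. The starter has width $\delta$ and delivers $\delta$ per photon, so it contributes at least a constant times $\delta^2\beta^2$. Every red selected sideband has $\xi-\xi_r\le-d$, and hence $A_r=O(\beta^2e^{-2dv_{\rm min}/\delta})$. For small $\delta$ the starter outweighs all the negative terms:
\be
G\ge c_3\,\delta^2\beta^2 \qquad \hbox{for } \xi\le-\theta ~,
\label{eq:start}
\ee
with $c_3>0$.

Consider next $-\theta\le\xi\le\theta$. All the blue sidebands on $S$ now have $A_r=1-o(1)$. We claim that $g\hat\jmath_r=\hat q_rA_r+o(1)$ uniformly on $S$. By \Eq{eq:selected}, this holds if $r=1$, if $A_{r-1}=1-o(1)$, or if $A_r=o(1)$. For $r>1$, if compartment $r-1$ is blue at the given energy, the second condition holds. If it is red, then so is compartment $r$, because $v_r<v_{r-1}$, and their thresholds differ by $d$. Either $\xi\ge\xi_{r-1}+d/2$, and the second condition holds, or $\xi\le\xi_r-d/2$, and the third one holds. This proves the claim. The starter contributes only $O(\delta)$, so
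\be
\frac Ie=\sum_r\int_SdE\,\hat q_rA_r+o(1) ~, \qquad G=\sum_r\int_SdE\,\hat q_r\hat v_rA_r+o(1) ~.
\label{eq:working}
\ee
At $\xi=\theta$ every $A_r$ on $S$ is $1-o(1)$, and \Eq{eq:hats} gives $G<0$.

Now fix a small $\delta$ and let $0<\gamma U_0<c_3\delta^2$. By \Eq{eq:start}, the smallest positive root $\beta_*$ of $G/\beta^2=\gamma U_0$ has $-\theta<\xi<\theta$. By \Eq{eq:U}, any oscillation with $0<\beta<\beta_*$ grows toward $\beta_*$.

The integrand of $G$ is a rational function of finitely many $J_m(\beta)^2$, with bounded coefficients and with denominators bounded away from zero. Thus $G/\beta^2$ is analytic on the compact interval $|\xi|\le\theta$. It is not constant, so it has only finitely many critical values there. For all sufficiently small $\gamma>0$, none of them equals $\gamma U_0$. The root $\beta_*$ is then simple, and the limit cycle is exponentially stable. The cell is therefore self-starting.

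\subsection{Output power}
\label{ssec:power}

On the limit cycle, $G=\gamma U=O(\delta^2)$. Set $A_r=0$ outside $S$. For small $\delta$, Eqs.~(\ref{eq:balance}), (\ref{eq:hats}), and (\ref{eq:working}) give
\be
\Bigl|\sum_r\int dE\,q_rv_r\,(1-A_r)\Bigr|\le2\chi ~.
\ee
The blue part of this integral is at most $3\chi$, by \Eq{eq:S} and because the blue sidebands on $S$ are open. The red part is then at most $5\chi$ in modulus, so that
\be
\sum_r\int dE\,q_r|v_r|\,(1-A_r)\le8\chi ~.
\ee
In other words, the flywheel can balance only when nearly all of the red light is absorbed. For any energy $w>0$, Eqs.~(\ref{eq:hats}) and (\ref{eq:working}) now give
\be
P-VI\le\mu\sum_r\int dE\,q_r\,(1-A_r)+2\chi\le\mu\sum_r\int_{|v_r|<w}dE\,q_r+\frac{8\mu\chi}w+2\chi ~.
\ee
The first term on the right depends only on the profile. It vanishes as $w\to0$, because each $v_r$ has a single zero. Choosing first $w$ and then $\chi$, we can make $P-VI$ smaller than any positive number. Together with Secs.~\ref{ssec:upper} and \ref{ssec:profiles}, this completes the proof of \Eq{eq:main}.

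\section{Discussion}
\label{sec:discussion}

We have determined the limiting efficiency of a solar cell with a self-oscillating piston. If the optical rates follow the piston's instantaneous position, the Shockley-Queisser bound holds. If the photons live long enough to resolve the sidebands, the cell presents a chemical potential $\mu+m\hbar\Omega$ to the light in sideband $m$, although its terminals carry a single voltage. One absorber can then do the work of an infinite tandem, which raises the limit in unconcentrated sunlight from 31\% to 68\%. With circulators the cell approaches the Landsberg limit, which no converter of the same light can exceed.

These results rest on the idealizations of \Sec{ssec:assumptions}, and the cells that approach the limits are far from practical. They need narrow bands without absorption tails, and spectra $a$ and $\ell$ whose dynamic range grows at least exponentially with $1/\delta$. The demand on friction is severe as well. In \Sec{ssec:example} the piston dissipates about 1~W/m$^2$ or less while swinging the gap by about $0.1$~eV, and we know of no plasma or vibrational mode that comes close to this. Finding the best efficiency at a given friction and a given dynamic range remains an open problem.

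Our equations also yield a direct current with the piston at rest. They therefore give no support to the claim in \cite{AGJ} that ordinary cells require a piston, and we have made no use of that claim.

The flywheel mechanism would have clear signatures in a cell like that of \Sec{ssec:example}. Light below the gap would produce no photocurrent by itself, but it would do so once the intensity of blue light passed the threshold $f=\gamma U_0$. Above that threshold, the luminescence would show replicas of the band edge spaced by $\hbar\Omega$. Both effects could be sought with laser illumination in a small, high-quality resonator, where the requirement on friction is much weaker than in sunlight.

\end{document}
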